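\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Taylor's Laws for Dilute Emulsions]{Taylor's Laws for Dilute Emulsions of Moving and Deformable Drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Taylor's formula for the viscosity of a dilute emulsion from the two-phase Stokes system with surface tension. The drops are free to move and to deform, their initial positions may be random, and the estimates are uniform in their number. The capillary number is assumed to be small, but large compared with a parameter which measures the initial crowding of the drops. In the same regime we also prove Taylor's formula for the deformation of the drops.
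\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the macroscopic behaviour of a dilute emulsion, that is, of a cloud of many small drops of a viscous liquid carried by a second liquid.

Let us first describe the model. The drops $E_1(t),\dots,E_N(t)\subset\R^3$ have viscosity $\lambda>0$ and the surrounding liquid has viscosity one. We write $E(t)$ for the union of the drops and $\mu=1+(\lambda-1)\chi_{E(t)}$. If inertia is neglected, the velocity $u$ is continuous and solves
\begin{equation}\label{eq:stokes}
\begin{cases}
-\dv(2\mu Du)+\nabla p=f,\quad \dv u=0 &\text{in }\R^3\setminus\pa E(t),\\
[2\mu Du-p\,\mathrm{Id}]\nu=\sigma H\nu &\text{on }\pa E(t),\\
\text{normal velocity of }\pa E(t)=u\cdot\nu .
\end{cases}
\end{equation}
Here $Du$ is the symmetric gradient, $f$ a given force, $\sigma>0$ the surface tension, $\nu$ the outer normal and $H$ the sum of the principal curvatures. The bracket denotes the outer trace minus the inner one.

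In two classical papers Taylor \cite{T32,T34} computed the flow around a single drop of radius $r$ when the \emph{capillary number} $\e=r/\sigma$ is small. He concluded that an emulsion with small volume fraction $\phi$ should behave like a homogeneous liquid of viscosity
\begin{equation}\label{eq:law1}
1+\alpha\phi,\qquad \alpha:=\frac{5\lambda+2}{2\lambda+2},
\end{equation}
and that a drop exposed to the rate of strain $A$ should have, in the direction $n\in S^2$, the radius
\begin{equation}\label{eq:law2}
r(1+\e\kappa\, n\cdot An),\qquad \kappa:=\frac{19\lambda+16}{8\lambda+8}.
\end{equation}
These two laws are the starting point of the rheology of emulsions, see \cite{St}. As $\lambda\to\infty$ the first one reduces to Einstein's formula $1+\frac52\phi$ for rigid spheres.

Einstein's formula is by now well understood for particles at prescribed positions, see \cite{DG,GH,HM,HW,NS}. For moving rigid spheres it was justified by H\"ofer and Schubert \cite{HS}, who assume that the initial distances are at least of order $N^{-1/3}$ and that $\phi\log N\to0$. Less is known about drops. The homogenization of an emulsion with prescribed geometry is studied in \cite{LV}. The dilute limit is treated in \cite{AGKL} and, with surface tension, by Nika and Vernescu \cite{NV}, who recover \eqref{eq:law1} for spherical drops. In these works the shapes and positions of the drops are data of a stationary problem. To our knowledge, it has remained open to derive \eqref{eq:law1} from the evolution \eqref{eq:stokes}, where they are unknown.

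The difficulty is that neither the roundness of the drops nor their separation may be assumed. Classical solutions of \eqref{eq:stokes} exist for a short time, see \cite{PS}, but in a large cloud some drops will be pushed against each other. Moreover, the effect to be detected has size $\phi$, whereas the capillary stress has the much larger size $\phi/\e$.

We prove here both \eqref{eq:law1} and \eqref{eq:law2} on every bounded time interval, under assumptions on the initial data only. We work with varifold solutions in the spirit of Abels \cite{Ab}, which exist for all times and include the classical ones. Their definition is given in Section~\ref{sec:3}.

\subsection{Statement of the main results}

The proof rests on a geometric inequality, which we state first. By an \emph{interface} of a set $E\subset\R^3$ we mean a finite nonnegative measure $V$ on $\R^3\times S^2$ such that
\begin{equation}\label{eq:interface}
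\int Z(x)\cdot\nu\,dV(x,\nu)=\int_E\dv Z\,dx\qquad\text{for all }Z\in C^1_c(\R^3,\R^3).
\end{equation}
Its total mass $|V|$ is at least the perimeter $P(E)$, and its first variation is
\[
\delta V(X):=\int(\dv X-\nu\cdot DX\,\nu)\,dV .
\]
The boundary of a smooth set, with its outer normal, is an interface, and in that case $\delta V(X)=\int_{\pa E}H\,X\cdot\nu$. A \emph{center} of a set of finite positive measure is a maximum point of $z\mapsto\int_E|x-z|^{-1}dx$.

We write $B$ for the unit ball, $s=|y|$, $n=y/s$ and $\Sigma=\{\frac12\le s\le2\}$. We denote by $\Delta_S$ the Laplacian in the variable $n\in S^2$.

\begin{theorem}\label{thm1}
Let $E$ have volume $|B|$ and a center at the origin, and let $V$ be an interface of $E$. Let $X\in C^1(\R^3,\R^3)\cap C^3(\Sigma,\R^3)$ be divergence free and tangent to $\pa B$, with $|\nabla X|\le1$. Assume that $h(y):=X(y)\cdot y$ satisfies $|\pa_s^2h|+|\pa_s\Delta_Sh|\le1$ in $\Sigma$. Then
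\[
|\delta V(X)|\le C\big(|V|-4\pi\big)
\]
for a universal constant $C$.
\end{theorem}

For a field which is not tangent to $\pa B$ one can only expect the square root of the right-hand side, and this would not be enough to close a Gronwall argument. It is also important that higher derivatives are bounded only for the radial component of $X$, since the flow around a drop is merely Lipschitz when $\lambda\ne1$.

We turn to the emulsion. We fix $\lambda,T>0$ and $f\in C^\infty_c(\R^3\times[0,T],\R^3)$. The initial drops are $N\ge2$ balls $B_r(x_i)$ with disjoint closures, and we assume $r\le1$ and $\phi:=N|B_r|\le1$. Let $\beta(K)$ be the fraction of the indices $i$ such that $|x_i-x_j|<Kr$ for some $j\neq i$. We set
\[
\omega:=\inf_{K\ge1}\big(\beta(K)+K^{-2}\big),\qquad
\eta:=\e+\frac\omega\e+r+\phi^{\frac23}.
\]
Thus $\omega$ is small precisely when most of the drops are initially many radii away from all the others.

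Let $U$ be the decaying solution of $-\Delta U+\nabla p=f$, $\dv U=0$. Given a bounded probability density $\rho_0$, the effective model is
\begin{equation}\label{eq:eff}
\begin{cases}
-\dv\big(2(1+\alpha\phi\rho)D\bar u\big)+\nabla\bar p=f,\quad\dv\bar u=0,\\
\pa_t\rho+U\cdot\nabla\rho=0,\quad\rho(0)=\rho_0,
\end{cases}
\end{equation}
with $\bar u(t)\in\dot H^1(\R^3)$. The initial discrepancy between the two descriptions is
\[
d_0:=\sup\Big\{\int\varphi\,\big(\phi^{-1}\chi_{E(0)}-\rho_0\big)\,dx:\ \|\varphi\|_{W^{1,\infty}}\le1\Big\}.
\]

\begin{theorem}\label{thm2}
Let $1<q<\frac32$ and let $\Omega\subset\R^3$ be a ball. There exist $\e_0\in(0,1)$ and $C>0$, depending only on $\lambda,T,f,\|\rho_0\|_\infty,q$ and $\Omega$, such that if $\omega\le\e\le\e_0$, then every weak solution of \eqref{eq:stokes} satisfies
\[
\|u-\bar u\|_{L^2(0,T;L^q(\Omega))}\le C\phi\,\big(\sqrt\eta+d_0\big)^{\frac3q-2}.
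\]
\end{theorem}

The error is therefore $o(\phi)$ whenever $r,\phi,d_0\to0$ and $\omega\ll\e\ll1$. As $\bar u-U$ is in general of order $\phi$, this identifies the coefficient $\alpha$.

If the initial distances are at least $cN^{-1/3}$, then $\omega\le C\phi^{2/3}$. If the centers are random and the differences $x_i-x_j$ have uniformly bounded densities, then $\mathbb E\beta(K)\le C\phi K^3$, and hence $\mathbb E\omega\le C\phi^{2/5}$. There is no upper bound on $N$. In particular one may let first $N\to\infty$, then $\phi\to0$ and finally $\e\to0$, which is the order implicit in Taylor's single-drop computation.

The case $\e\lesssim\omega$ is not settled by the theorem. We use the lower bound on $\e$ to estimate the stress carried by the few drops which come close to each other, and it takes the place of a separation assumption.

To state the second law we need a measure of deformation which makes sense for irregular sets. We fix a smooth function $\zeta:[0,\infty)\to[0,1]$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. For $|E|=|B_r|$ we define
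\[
S(E):=\frac{5}{4|B_r|^2}\int_E\int_EQ\Big(\frac{x-x'}r\Big)\,dx\,dx',\qquad
Q(y):=\zeta\Big(\frac s6\Big)\Big(y\otimes y-\frac{s^2}3\mathrm{Id}\Big).
\]
If $E$ has radius $r(1+n\cdot An+O(|A|^2))$ in the direction $n$, with $A$ small, symmetric and traceless, then $S(E)=A+O(|A|^2)$.

\begin{theorem}\label{thm3}
There exist $\e_0\in(0,1)$ and $C>0$, depending only on $\lambda,T$ and $f$, such that if $\omega\le\e\le\e_0$, then every weak solution of \eqref{eq:stokes} satisfies
\[
\int_0^T\Big(\frac1N\sum_{i=1}^N\big|S(E_i(t))-\e\kappa\,DU(z_i(t),t)\big|\Big)^2dt\le C\e^2\eta,
\]
where $z_i(t)$ is any measurable choice of a center of $E_i(t)$.
\end{theorem}

Several known ideas enter the proofs. Theorem~\ref{thm1} relies on the strong isoperimetric inequality of Fusco and Julin \cite{FJ}. The comparison of a varifold solution with a regular flow through an extension of the normal follows the relative energy method of Fischer and Hensel \cite{FH}. The distances between the drops are controlled by a coarse-grained form of the logarithmic estimate of Crippa and De Lellis \cite{CD}. Finally, as in the work of G\'erard-Varet and H\"ofer \cite{GH} on rigid particles, we argue by duality and treat isolated and crowded particles separately.

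\subsection{Structure of the paper}

Section~\ref{sec:2} does not involve the flow. There we expand the first variation around a ball in Proposition~\ref{prop:exp} and deduce Theorem~\ref{thm1}. In Section~\ref{sec:3} we construct the weak solutions, show that most of the drops stay round and isolated, and prove Theorem~\ref{thm2}. Section~\ref{sec:4} contains the proof of Theorem~\ref{thm3}.

\section{The first variation of an almost spherical set}\label{sec:2}

Throughout this section $E$ has volume $|B|$ and a center at the origin, $V$ is an interface of $E$, and
\[
\D:=\frac{|V|}{4\pi}-1\ge0,\qquad d(y):=\min\{1,|s-1|\}.
\]
We recall from \cite[Theorem 1.1]{FJ} that there is a point $z$ such that
\begin{equation}\label{eq:FJ}
\int_{\pa^*E}\Big|\nu_E-\frac{x-z}{|x-z|}\Big|^2d\mathcal H^2\le C\big(P(E)-4\pi\big).
\end{equation}

\begin{proposition}\label{prop:exp}
We have
\begin{equation}\label{eq:close}
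|E\Delta B|^2+\int_{E\Delta B}d\,dy\le C\D .
\end{equation}
Moreover, let $X\in C^1(\R^3,\R^3)\cap C^3(\Sigma,\R^3)$ be divergence free with $|\nabla X|\le L$, and set $h=X\cdot y$. If $h$, $\pa_sh$, $\pa_s^2h$, $\Delta_Sh$ and $\pa_s\Delta_Sh$ are bounded by $L$ in $\Sigma$, then
\begin{equation}\label{eq:exp}
\Big|\delta V(X)+\int_\Sigma(\chi_E-\chi_B)\,(\Delta_Sh+2h)(n)\,dy\Big|\le CL\D .
\end{equation}
\end{proposition}

\begin{proof}
The argument has three steps.

\medskip\noindent\textbf{Step 1.} We prove \eqref{eq:close}. By the divergence theorem the left-hand side of \eqref{eq:FJ} equals $2P(E)-4\int_E|x-z|^{-1}dx$, so we may take $z=0$. Since $|V|\ge P(E)\ge4\pi=2\int_Bs^{-1}dy$ and $|E|=|B|$, we obtain
\[
\frac12\int_{E\Delta B}d\,dy\le\int_{E\Delta B}\Big|\frac1s-1\Big|\,dy=\int_B\frac{dy}s-\int_E\frac{dy}s\le C\D .
\]
It follows that $|E\Delta B|\le C\tau+C\D/\tau$ for all $\tau\in(0,1)$. Together with $|E\Delta B|\le2|B|$ this gives \eqref{eq:close}.

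\medskip\noindent\textbf{Step 2.} Let $k$ be smooth and compactly supported in $(\frac12,2)$, with $k(1)=1$ and $0\le k(s)\le1-d^2$, and set $\xi:=k(s)n$. We claim that
\begin{equation}\label{eq:tilt}
\int(1-\nu\cdot\xi)\,dV\le C\D .
\end{equation}
Indeed, $k'(1)=0$, and therefore $|\dv\xi-2|\le Cd$. By \eqref{eq:interface} and $|E|=|B|$,
\[
\int(1-\nu\cdot\xi)\,dV=|V|-4\pi-\int(\chi_E-\chi_B)(\dv\xi-2)\,dy,
\]
and the claim follows from \eqref{eq:close}. We note that $1-\nu\cdot\xi\ge d^2$ everywhere, and that in $\Sigma$
\[
1-\nu\cdot\xi=1-k+\frac k2|\nu-n|^2\ge c\big(d^2+|\nu-n|^2\big).
\]

\medskip\noindent\textbf{Step 3.} Let $\vartheta$ be a smooth radial cut-off function supported in the interior of $\Sigma$, with $\vartheta=1$ where $d\le\frac14$. We define
\[
Z:=\vartheta\,\big(2DX\,y-(y\cdot DX\,y)\,n\big).
\]
Where $d\le\frac14$ we have
\[
\nu\cdot DX\,\nu-Z\cdot\nu=(\nu-y)\cdot DX(\nu-y)-(y\cdot DX\,y)(1-\nu\cdot n),
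\]
while elsewhere the left-hand side is bounded by $CL$. In both cases its modulus is at most $CL(1-\nu\cdot\xi)$. Hence \eqref{eq:interface} and \eqref{eq:tilt} yield
\begin{equation}\label{eq:Z}
\Big|\delta V(X)+\int_E\dv Z\,dy\Big|\le CL\D .
\end{equation}
The flux of $X$ through every sphere vanishes, so that
\[
\int_B\dv Z\,dy=\int_{S^2}n\cdot DX\,n=\frac{d}{ds}\Big|_{s=1}\int_{S^2}X(sn)\cdot n=0 .
\]
We may thus replace $\chi_E$ by $\chi_E-\chi_B$ in \eqref{eq:Z}.

Finally, $\dv(2DX\,y)=\Delta h$ and $y\cdot DX\,y=s\pa_sh-h$. Therefore $|\dv Z|\le CL$, and where $d\le\frac14$
\[
\dv Z=(1-s)\Big(\pa_s^2h+\frac2s\pa_sh\Big)+\frac1{s^2}\Delta_Sh+\frac2sh .
\]
This shows that $|\dv Z-(\Delta_Sh+2h)(n)|\le CLd$ in $\Sigma$, and \eqref{eq:exp} follows from \eqref{eq:close}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Tangency and $|\nabla X|\le1$ imply $|X(0)\cdot n|\le1$ for all $n\in S^2$. Hence $h$ and $\pa_sh$ are bounded in $\Sigma$ by a universal constant. The same is true of $\Delta_Sh$, since it vanishes on $\pa B$. We may then apply \eqref{eq:exp}, in which the integral is zero.
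\end{proof}

For linear fields the expansion takes the following form.

\begin{corollary}\label{cor:lin}
Let $X\in C^1(\R^3,\R^3)$ be divergence free with $|\nabla X|\le L$. Assume that $X(y)=Ay$ in $B_2$, with $A$ symmetric. Then
\[
\Big|\delta V(X)-\frac85|B|\,A:S(E)\Big|\le CL\D .
\]
\end{corollary}

\begin{proof}
Set $J:=\int_\Sigma(\chi_E-\chi_B)\,n\cdot An\,dy$. Here $\Delta_Sh=-6h$, so \eqref{eq:exp} gives $\delta V(X)=4J+O(L\D)$. On the other hand, $Q$ is even, $\int_B\int_BQ(y-y')\,dy\,dy'=0$, and $A:(Q*\chi_B)(y)=|B|\,y\cdot Ay$ for $|y|\le2$. Writing $\chi_E=\chi_B+(\chi_E-\chi_B)$ in the definition of $S(E)$ and using \eqref{eq:close}, we find $A:S(E)=\frac5{2|B|}J+O(L\D)$.
\end{proof}

\section{The effective viscosity of a dilute emulsion}\label{sec:3}

We begin with the notion of solution. Let $\HH$ be the space of divergence free fields in $L^6(\R^3)$ with gradient in $L^2(\R^3)$, and let $\|\cdot\|$ denote the norm of $L^2(\R^3)$. At a given time we write
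\[
a(X,X'):=\int2\mu\,DX:DX'\,dx,\qquad a_0(X,X'):=\int2DX:DX'\,dx .
\]
For $X\in\HH$ we have $a(X,X)\ge\min\{1,\lambda\}\|\nabla X\|^2$ and $a_0(U,X)=\int f\cdot X\,dx$.

By \cite{DL}, every $u\in L^2(0,T;\HH)$ generates a flow $Y_t$ of measure preserving maps, invertible up to null sets, such that $t\mapsto Y_t(x)$ is an absolutely continuous integral curve of $u$ for almost every $x$. Moreover, bounded solutions of the transport equation are unique and are carried by this flow.

A \emph{weak solution} of \eqref{eq:stokes} consists of a field $u\in L^2(0,T;\HH)$ and of interfaces $V_i(t)$ of the sets $E_i(t):=Y_t(B_r(x_i))$, weakly measurable in $t$, with the following two properties for almost every $t$. First,
\begin{equation}\label{eq:weak}
a(u,X)+\sigma\sum_{i=1}^N\delta V_i(X)=a_0(U,X)
\end{equation}
for all divergence free $X\in C^1_c(\R^3,\R^3)$. Second,
\begin{equation}\label{eq:energy}
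\sigma\sum_{i=1}^N\big(|V_i(t)|-4\pi r^2\big)+\int_0^ta(u,u)\,dt'\le\int_0^ta_0(U,u)\,dt' .
\end{equation}
Each drop keeps its own interface, so coalescence is not part of the model. Weak solutions are obtained by compactness, as in \cite{Ab}.

\begin{lemma}
For all initial data as above there exists a weak solution on $[0,T]$.
\end{lemma}

\begin{proof}
Choose a sequence of smooth, compactly supported, divergence free fields such that every test field in \eqref{eq:weak} is a $C^1$-limit of members of the sequence with uniformly bounded supports. Let $\HH_k$ be the span of the first $k$ of them. We look for $u_k(t)\in\HH_k$ which satisfies \eqref{eq:weak} for all $X\in\HH_k$, the interfaces being the boundaries of the transported balls.

This linear system determines $u_k(t)$ from the flow map $Y\in C^1(\overline{E(0)},\R^3)$. Its coefficients, written as integrals over $E(0)$ and $\pa E(0)$, are locally Lipschitz functions of $Y$ near any volume preserving embedding. Hence $\dot Y=u_k\circ Y$ has a local solution. Testing with $u_k$ gives \eqref{eq:energy} with equality. Thus $u_k$ is bounded in $L^2$ in time with values in the finite dimensional space $\HH_k$, and the solution extends to $[0,T]$.

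The energy equality bounds $u_k$ in $L^2(0,T;\HH)$ and the perimeters in $L^\infty(0,T)$, uniformly in $k$. The characteristic function $\chi$ of a drop solves $\pa_t\chi=-\dv(\chi u_k)$, with $\chi u_k$ bounded in $L^2(0,T;L^1)$. In particular its first moment stays bounded. Along a subsequence, the characteristic functions therefore converge in $C([0,T];L^1)$, the velocities converge weakly, and the interfaces converge weakly$^*$ as bounded measure-valued functions of time. These convergences allow us to pass to the limit in the transport equation, in \eqref{eq:interface} and in \eqref{eq:weak}. The inequality \eqref{eq:energy} follows by lower semicontinuity.
\end{proof}

From now on we fix a weak solution and assume $\omega\le\e\le\e_0$. The constants never depend on $N$, $r$, $\sigma$, the points $x_i$ or the solution. We choose centers $z_i(t)$ of $E_i(t)$ measurably and set
\[
B^i:=B_r(z_i),\qquad \D_i:=\frac{|V_i|}{4\pi r^2}-1,\qquad \D:=\frac1N\sum_{i=1}^N\D_i,\qquad v:=u-U .
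\]
The first term in \eqref{eq:energy} equals $3\phi\D/\e$, and \eqref{eq:close} gives
\begin{equation}\label{eq:sym}
|E_i\Delta B^i|\le C|B_r|\sqrt{\D_i}.
\end{equation}

Fix $K\ge1$ with $\beta(K)+K^{-2}\le2\omega$ and define
\[
\Lambda:=T\|\nabla U\|_\infty+2,\qquad R:=\tfrac18e^{-\Lambda}K,\qquad \ell:=Rr .
\]
Then $R^{-2}\le C\omega$, and we take $\e_0$ so small that $R\ge4$.

We denote by $M$ the Hardy--Littlewood maximal operator. We use its boundedness on $L^2$ and the standard inequalities
\begin{equation}\label{eq:max}
\begin{split}
|X(x)-X(x')|&\le C|x-x'|\big(M|\nabla X|(x)+M|\nabla X|(x')\big),\\
\int_{B_\tau(x)}|X(x)-X(x')|\,dx'&\le C\tau^4M|\nabla X|(x),
\end{split}
\end{equation}
which hold at the Lebesgue points of a Sobolev function $X$.

The proof of Theorem~\ref{thm2} requires four more lemmas. The first one says that it is expensive to bring many drops together.

\begin{lemma}\label{lem:iso}
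For almost every $t$ there is a set of indices $I=I(t)$, depending measurably on $t$, such that the balls $B_\ell(z_i)$, $i\in I$, are pairwise disjoint and the fraction $b:=1-\#I/N$ satisfies
\begin{equation}\label{eq:b}
b(t)\le C\Big(\D(t)+\omega+\frac\omega\phi\int_0^t\|\nabla v\|^2dt'\Big).
\end{equation}
\end{lemma}

\begin{proof}
For a function $\varphi$ let $\varphi_\ell(x)$ be its mean value over $B_\ell(x)$. We apply \eqref{eq:max} to $v_\ell$ and use $M|\nabla v_\ell|\le(M|\nabla v|)_\ell$. With
\[
g:=C(M|\nabla v|)_\ell+\ell^{-1}|v-v_\ell|
\]
we obtain
\begin{equation}\label{eq:lip}
|u(x)-u(x')|\le\big(|x-x'|+\ell\big)\big(\|\nabla U\|_\infty+g(x)+g(x')\big).
\end{equation}

Let $I_0$ be the set of the indices $i$ such that $|x_i-x_j|\ge Kr$ for all $j\ne i$. For $i\in I_0$ we say that $x\in B_r(x_i)$ is \emph{lost} at time $t$ if $\int_0^tg(Y_{t'}(x),t')\,dt'\ge1$. We denote by $G_i(t)$ the image under $Y_t$ of the points of $B_r(x_i)$ which are not lost, and by $G(t)$ the union of these sets.

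Suppose that $x$ and $x'$ belong to different balls and are not lost. By \eqref{eq:lip}, the function $\log(|Y_t(x)-Y_t(x')|+\ell)$ differs from its initial value by at most $\Lambda$. Since $|x-x'|\ge Kr/2=4e^\Lambda\ell$, the sets $G_i(t)$ have mutual distances at least $3\ell$. Consequently, a ball of radius $\ell$ or a cube of side $\ell$ meets $G(t)$ in a set of measure at most $|B_r|$.

By Jensen's inequality and Fubini's theorem,
\[
\int_{G(t)}(M|\nabla v|)_\ell^2\,dx\le\frac{|B_r|}{|B_\ell|}\int(M|\nabla v|)^2dx\le CR^{-3}\|\nabla v\|^2 .
\]
On a cube $W$ of side $\ell$, the H\"older and Sobolev--Poincar\'e inequalities give
\[
\int_{G(t)\cap W}|v-v_\ell|^2dx\le|B_r|^{\frac23}\|v-v_\ell\|^2_{L^6(W)}\le Cr^2\int_{3W}|\nabla v|^2dx .
\]
Summing over a grid of cubes, we conclude that $\int_{G(t)}g^2dx\le C\omega\|\nabla v\|^2$.

Along the trajectory of a lost point, the integral of $g^2$ up to the moment of loss is at least $1/T$. Hence the points lost at time $t$ have measure at most
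\[
T\int_0^t\int_{G(t')}g^2\,dx\,dt'\le C\omega\int_0^t\|\nabla v\|^2dt' .
\]

We define $I:=\{i\in I_0:|G_i(t)\cap B^i|>0\}$. The corresponding centers have mutual distances at least $3\ell-2r>2\ell$. If $i\in I_0\setminus I$, then either half of $B_r(x_i)$ is lost, or $|E_i\setminus B^i|\ge\frac12|B_r|$. In the second case $\D_i\ge c$ by \eqref{eq:sym}. Since at most $2\omega N$ indices lie outside $I_0$, we obtain \eqref{eq:b}.
\end{proof}

We shall replace the drops by the balls $B^i$, $i\in I$. To measure the error, we set $F_i:=E_i\Delta B^i$ for $i\in I$ and $F_i:=E_i$ for $i\notin I$. Then $\sum_i\chi_{F_i}\le2$, and by \eqref{eq:sym}
\begin{equation}\label{eq:m}
m:=\frac1\phi\sum_{i=1}^N|F_i|\le C\sqrt\D+b .
\end{equation}

Next we recall Taylor's flow \cite{T32}. For a symmetric traceless matrix $A$ and a function $\Gamma(s)$, the field
\[
\F[\Gamma,A]:=\frac13\curl\big(\Gamma\,Ay\times y\big)=\Big(\Gamma+\frac{s\Gamma'}3\Big)Ay-\frac{\Gamma'}{3s}(y\cdot Ay)\,y
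\]
is divergence free and satisfies $\F[\Gamma,A]\cdot y=\Gamma\,y\cdot Ay$. We take
\[
\Gamma(s):=\begin{cases}\dfrac{3(s^2-1)}{2(\lambda+1)}&\text{for }s\le1,\\[2mm]
1-\alpha s^{-3}+(\alpha-1)s^{-5}&\text{for }s\ge1.\end{cases}
\]
This function is of class $C^{1,1}$, with $\Gamma(1)=0$ and $\Gamma'(1)=3/(\lambda+1)$. We define
\[
v_A:=\F[\Gamma,A],\qquad \theta_A:=\F\big[(\Gamma-1)\zeta(s/R),A\big].
\]
The field $\theta_A$ vanishes outside $B_R$, equals $v_A-Ay$ in $B_{R/2}$, and satisfies $|\nabla\theta_A|\le C|A|(1+s)^{-3}$.

\begin{lemma}\label{lem:taylor}
For every divergence free $X\in H^1(B_R,\R^3)$,
\begin{equation}\label{eq:T1}
\Big|\int_{B_R}2D\theta_A:DX+2(\lambda-1)\int_BDv_A:DX+8\kappa\int_BAy\cdot X\Big|\le\frac{C|A|}{R^{3/2}}\|\nabla X\|_{L^2(B_R)} .
\end{equation}
Moreover, for all symmetric traceless $A$ and $A'$,
\begin{equation}\label{eq:T2}
\Big|\int_{B_R}2D\theta_A:D\theta_{A'}+2(\lambda-1)\int_BDv_A:Dv_{A'}-2\alpha|B|\,A:A'\Big|\le\frac{C|A||A'|}{R^{3/2}} .
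\end{equation}
\end{lemma}

\begin{proof}
Let $p_A:=\frac{21\lambda}{2(\lambda+1)}\,y\cdot Ay$ in $B$ and $p_A:=-2\alpha s^{-5}\,y\cdot Ay$ outside $B$. By direct computation, the stress
\[
\Pi:=2\big(1+(\lambda-1)\chi_B\big)Dv_A-p_A\mathrm{Id}
\]
is divergence free away from $\pa B$. On $\pa B$ the tangential part of $\Pi n$ equals $\frac{5\lambda}{\lambda+1}(An-(n\cdot An)n)$ from both sides. The normal part equals $\frac{5\lambda+8}{\lambda+1}\,n\cdot An$ from outside and $-\frac{9\lambda}{2(\lambda+1)}\,n\cdot An$ from inside. Thus $[\Pi]n=4\kappa(n\cdot An)n$.

Let $\bar X$ be the mean value of $X$ over $B_R$. Integrating by parts, we get
\[
\int(\Pi-2A):\nabla\big(\zeta(s/R)(X-\bar X)\big)\,dy=-4\kappa\int_{\pa B}(n\cdot An)\,X\cdot n=-8\kappa\int_BAy\cdot X\,dy .
\]
Since $|\Pi-2A|\le C|A|(1+s)^{-3}$, the Poincar\'e inequality bounds the term containing $\zeta'$ by the right-hand side of \eqref{eq:T1}. In the remaining term the pressure disappears because $\dv X=0$. Finally, $|\zeta(s/R)(Dv_A-A)-D\theta_A|\le C|A|R^{-3}$. This proves \eqref{eq:T1}.

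We now take $X=\theta_{A'}$, which equals $v_{A'}-A'y$ in $B$. Since $v_{A'}$ is divergence free and tangent to $\pa B$, we have $\int_BAy\cdot v_{A'}=0$. Therefore $-\int_BAy\cdot\theta_{A'}=\frac15|B|\,A:A'$. Furthermore,
\[
\int_BDv_A:A'=\frac1{\lambda+1}\int_{\pa B}\big(An-(n\cdot An)n\big)\cdot A'n=\frac{3|B|}{5(\lambda+1)}A:A' .
\]
As $\frac{8\kappa}5+\frac{6(\lambda-1)}{5(\lambda+1)}=2\alpha$, we obtain \eqref{eq:T2}.
\end{proof}

We use Taylor's flow to adapt a macroscopic field to the drops. Let $\psi\in\HH$ solve $-\Delta\psi+\nabla p=g$, where
\begin{itemize}
\item either $g=f(t)$, so that $\psi=U(t)$, in which case we set $\gamma:=1$;
\item or $g$ vanishes outside $\Omega$ and $\|g\|_{L^{q'}}\le1$, in which case we set $\gamma:=1-\frac3{q'}=\frac3q-2$.
\end{itemize}
Then $\psi=\curl\Psi$ with $\Psi=-\frac1{8\pi}\curl(|x|*g)$. We have $\|\nabla^2\Psi\|_{C^{0,\gamma}(\R^3)}\le C$, in the second case by the Calder\'on--Zygmund and Morrey inequalities. Also, $\nabla^j\Psi=O(|x|^{-j})$ at infinity.

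Let $P_i$ be the second order Taylor polynomial of $\Psi$ at $z_i$, and let $A_i:=D\psi(z_i)$. We define
\[
\tilde\psi:=\psi+\sum_{i\in I}\curl\Big(\zeta\Big(\frac{|x-z_i|}{4r}\Big)(P_i-\Psi)\Big)+\sum_{i\in I}r\,\theta_{A_i}\Big(\frac{x-z_i}r\Big).
\]
Terms with different indices have disjoint supports. The gradient of the first sum is bounded by $Cr^\gamma$ and vanishes outside a set of measure $C\phi$. Hence
\begin{equation}\label{eq:size}
\|\nabla\tilde\psi\|_\infty\le C,\qquad\|\tilde\psi-\psi\|_\infty\le Cr,\qquad\|\nabla(\tilde\psi-\psi)\|^2\le C\phi .
\end{equation}
In $B_{2r}(z_i)$, $i\in I$, the field $\tilde\psi$ is the sum of a rigid motion and of $r\,v_{A_i}((x-z_i)/r)$. We also introduce the functional
\[
L_\psi(X):=\frac1{r^2}\sum_{i\in I}\int_{B^i}A_i(x-z_i)\cdot X\,dx,
\]
and note that $L_\psi(\tilde\psi)=0$.

\begin{lemma}\label{lem:corr}
For almost every $t$, for all $\psi$ as above and all $X\in\HH$,
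\begin{align}
|a(u,\tilde\psi)-a_0(U,\tilde\psi)|&\le C\phi\,\frac{\D+b}\e,\label{eq:C1}\\
|a(\tilde\psi,X)-a_0(\psi,X)|&\le C\sqrt\phi\,\|\nabla X\|,\label{eq:C2}\\
|a(\tilde\psi,X)-a_0(\psi,X)+8\kappa L_\psi(X)|&\le C\sqrt\phi\,\big(r^\gamma+\sqrt m+\sqrt\omega\big)\|\nabla X\| .\label{eq:C3}
\end{align}
\end{lemma}

\begin{proof}
We approximate $\Gamma$ in $W^{2,2}_{\rm loc}$ by smooth functions $\Gamma_k$ which are bounded in $C^2$, coincide with $\Gamma$ outside $[\frac12,\frac32]$ and vanish at $s=1$. The corresponding fields $\tilde\psi_k$ are of class $C^1$ and uniformly Lipschitz, and they converge to $\tilde\psi$ in $\HH$. They may be used in \eqref{eq:weak}, as one sees by cutting off $\Psi$ at infinity.

For $i\in I$, the field $X(y)=r^{-1}(\tilde\psi_k(z_i+ry)-\psi(z_i))$ is smooth in $\overline{B_2}$, where $X\cdot y=\Gamma_k(s)\,y\cdot A_iy$. Theorem~\ref{thm1} therefore gives $|\delta V_i(\tilde\psi_k)|\le Cr^2\D_i$, uniformly in $k$. For $i\notin I$ we use the trivial bound
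\[
|\delta V_i(\tilde\psi_k)|\le C|V_i|\le Cr^2(1+\D_i).
\]
Since $\sigma r^2N\le C\phi/\e$, summing over $i$ and letting $k\to\infty$ gives \eqref{eq:C1}.

For the other two estimates we write
\[
a(\tilde\psi,X)-a_0(\psi,X)=a_0(\tilde\psi-\psi,X)+2(\lambda-1)\int_ED\tilde\psi:DX\,dx .
\]
Together with \eqref{eq:size} this gives \eqref{eq:C2}. Replacing $E$ by $\bigcup_{i\in I}B^i$ changes the right-hand side by at most $C\sqrt{\phi m}\,\|\nabla X\|$. The first sum in the definition of $\tilde\psi$ contributes at most $C\sqrt\phi\,r^\gamma\|\nabla X\|$ to $a_0(\tilde\psi-\psi,X)$. To what remains we apply \eqref{eq:T1} in each of the disjoint balls $B_\ell(z_i)$. The Cauchy--Schwarz inequality and $R^{-3}\le C\omega$ then give \eqref{eq:C3}.
\end{proof}

We set
\[
w:=u-\tilde U,\qquad L:=L_U .
\]
The quantity $L(u)$ would vanish if the drops were exactly spherical at all times. The next lemma shows that its time integral is small, by comparing it with the derivative of a second moment of the drops.

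\begin{lemma}\label{lem:kin}
For almost every $t$,
\[
\Big|\int_0^tL(u)\,dt'\Big|\le C\phi\big(\sqrt{\D(t)}+r\big)+C\int_0^t\Big(\phi m+\sqrt\phi\,\big(\sqrt m+r+\phi^{\frac13}\big)\|\nabla w\|\Big)dt' .
\]
\end{lemma}

\begin{proof}
For a matrix field $W$ we set
\[
J[W]:=\frac1{|B_r|}\sum_{i=1}^N\int_{E_i}\int_{E_i}W(x):Q\Big(\frac{x-x'}r\Big)\,dx\,dx' .
\]
The double integral vanishes if $E_i$ is replaced by $B^i$ and $W(x)$ by $W(z_i)$. Therefore
\begin{equation}\label{eq:J}
|J[W]|\le C\|W\|_{W^{1,\infty}}\,\phi\,\big(\min\{m,\sqrt\D\}+r\big).
\end{equation}
The same reasoning gives $|J[DU]|\le C\phi r$ at $t=0$.

Changing variables by the flow, we see that $t\mapsto J[DU]$ is absolutely continuous and
\[
\frac d{dt}J[DU]=J\big[(\pa_t+U\cdot\nabla)DU\big]+J\big[v\cdot\nabla DU\big]+J_1,
\]
where
\[
J_1:=\frac1{r|B_r|}\sum_{i=1}^N\int_{E_i}\int_{E_i}DU(x):\sum_{j=1}^3\pa_jQ\Big(\frac{x-x'}r\Big)\big(u_j(x)-u_j(x')\big)\,dx\,dx' .
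\]
The first term is bounded by $C\phi(m+r)$ thanks to \eqref{eq:J}. By \eqref{eq:size} and the Sobolev inequality, the second one is bounded by
\begin{equation}\label{eq:vE}
C\int_E|v|\,dx\le C\phi r+C\phi^{\frac56}\|\nabla w\| .
\end{equation}

In $J_1$ we discard the indices $i\notin I$ and replace $E_i$ by $B^i$ for $i\in I$. Only pairs with $x\in F_i$ or $x'\in F_i$, and with $|x-x'|\le6r$, are affected. By \eqref{eq:max} and $M|\nabla u|\le C+M|\nabla w|$, the error is at most
\[
C\sum_{i=1}^N\int_{F_i}M|\nabla u|\,dx\le C\phi m+C\sqrt{\phi m}\,\|\nabla w\| .
\]
In the same way, replacing $DU(x)$ by $A_i=DU(z_i)$ costs at most $Cr(\phi+\sqrt\phi\,\|\nabla w\|)$. Since $A_i:Q(y)=y\cdot A_iy$ for $|y|\le3$, we are left with
\[
\frac2{r^2|B_r|}\sum_{i\in I}\int_{B^i}\int_{B^i}A_i(x-x')\cdot\big(u(x)-u(x')\big)\,dx\,dx'=4L(u).
\]
We integrate in time and estimate $J[DU]$ at the endpoints by \eqref{eq:J}.
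\end{proof}

We can now show that, on average, the drops stay round and isolated and the flow around them is the one computed by Taylor.

\begin{proposition}\label{prop:energy}
For almost every $t\in(0,T)$ we have $\D+b\le C\e\eta$ and $m\le C\eta$. Moreover,
\[
\int_0^T\|\nabla w\|^2dt\le C\phi\eta .
\]
\end{proposition}

\begin{proof}
Since $a(w,w)=a(u,u)-a(u,\tilde U)-a(\tilde U,w)$, the energy inequality \eqref{eq:energy} gives
\[
\frac{3\phi}\e\D(t)+\int_0^ta(w,w)\,dt'\le\int_0^t\big(a_0(U,w)-a(\tilde U,w)\big)dt'+\int_0^t\big(a_0(U,\tilde U)-a(u,\tilde U)\big)dt' .
\]
We estimate the last integral by \eqref{eq:C1}. For the preceding one we use \eqref{eq:C3}, the identity $L(w)=L(u)$ and Lemma~\ref{lem:kin}. By Young's inequality, the essentially bounded function
\[
e(t):=\frac{\D(t)}\e+\frac1\phi\int_0^t\|\nabla w\|^2dt'
\]
satisfies
\[
e(t)\le C\sqrt{\D(t)}+C\big(r+\omega+\phi^{\frac23}\big)+C\int_0^t\Big(m+\frac{\D+b}\e\Big)dt' .
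\]
We have $C\sqrt\D\le C\sqrt{\e e}\le\frac12e+C'\e$. By \eqref{eq:size}, $\|\nabla v\|^2\le2\|\nabla w\|^2+C\phi$. Hence \eqref{eq:b}, \eqref{eq:m} and the assumption $\omega\le\e$ imply
\begin{equation}\label{eq:bm}
b\le C(\omega+\e e),\qquad m\le C(\e+e).
\end{equation}
Altogether $e(t)\le C\eta+C\int_0^te\,dt'$ for almost every $t$. Gronwall's lemma yields $e\le C\eta$, and the bounds on $b$ and $m$ follow from \eqref{eq:bm}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $g$ vanish outside $\Omega$, with $\|g\|_{L^{q'}}\le1$, and let $\psi$ be the associated Stokes flow. The estimates below hold for all times outside a null set which does not depend on $g$.

\medskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{eq:step1}
\Big|\int g\cdot(u-U)\,dx+2\alpha\int_EDU:D\psi\,dx\Big|\le C\phi\big(\sqrt\eta+r^\gamma\big)+C\sqrt\phi\,\|\nabla w\| .
\end{equation}
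Indeed, since $u=\tilde U+w$,
\[
\int g\cdot(u-U)\,dx=a_0(\psi,u-U)=\big(a(u,\tilde\psi)-a_0(U,\tilde\psi)\big)-\big(a(\tilde\psi,w)-a_0(\psi,w)\big)-\mathcal B,
\]
where
\[
\mathcal B:=a_0(\tilde\psi-\psi,\tilde U-U)+2(\lambda-1)\int_ED\tilde\psi:D\tilde U\,dx .
\]
By \eqref{eq:C1}, \eqref{eq:C2} and Proposition~\ref{prop:energy}, the two brackets are bounded by $C\phi\eta+C\sqrt\phi\,\|\nabla w\|$.

In $\mathcal B$ we replace $E$ by $\bigcup_{i\in I}B^i$, and we keep only the terms $\theta_A$ in $\tilde\psi-\psi$ and $\tilde U-U$. This costs at most $C\phi(m+r^\gamma)$. By \eqref{eq:T2} we then get
\[
\mathcal B=2\alpha|B_r|\sum_{i\in I}DU(z_i):D\psi(z_i)+O\big(\phi(m+r^\gamma+\sqrt\omega)\big).
\]
The function $DU:D\psi$ is bounded in $C^{0,\gamma}$. Hence the main term equals $2\alpha\int_EDU:D\psi\,dx$ up to an error of the same order. Since $m+\omega\le C\eta$ and $\eta\le4$, the claim follows.

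\medskip\noindent\textbf{Step 2.} We claim that for every $\varphi\in C^{0,\gamma}(\R^3)$
\begin{equation}\label{eq:step2}
\Big|\int\varphi\,\big(\chi_{E(t)}-\phi\rho(t)\big)\,dx\Big|\le C\phi\,\big(\sqrt\eta+d_0\big)^\gamma\|\varphi\|_{C^{0,\gamma}} .
\end{equation}
Suppose first that $\varphi$ is smooth with $\|\varphi\|_{W^{1,\infty}}\le1$. We extend it to earlier times as a solution of $\pa_t\varphi+U\cdot\nabla\varphi=0$, so that $|\nabla\varphi|\le C$. Then $\int\varphi\rho\,dx$ is constant, while $\frac d{dt}\int_E\varphi\,dx=\int_Ev\cdot\nabla\varphi\,dx$. By \eqref{eq:vE} and Proposition~\ref{prop:energy}, the left-hand side of \eqref{eq:step2} is at most $C\phi(d_0+\sqrt\eta)$.

The general case follows by mollifying $\varphi$ at the scale $\sqrt\eta+d_0$. If this number exceeds one, \eqref{eq:step2} is trivial.

\medskip\noindent\textbf{Step 3.} Conclusion. The first line of \eqref{eq:eff} means that
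\[
a_0(\bar u-U,X)=-2\alpha\phi\int\rho\,D\bar u:DX\,dx\qquad\text{for all }X\in\HH .
\]
The choice $X=\bar u-U$ gives $\|\nabla(\bar u-U)\|\le C\phi$. The choice $X=\psi$ then gives
\[
\Big|\int g\cdot(\bar u-U)\,dx+2\alpha\phi\int\rho\,DU:D\psi\,dx\Big|\le C\phi^2 .
\]
We combine this with \eqref{eq:step1} and with \eqref{eq:step2} for $\varphi=DU:D\psi$. Taking the supremum over $g$, we arrive at
\[
\|u(t)-\bar u(t)\|_{L^q(\Omega)}\le C\phi\big(\sqrt\eta+d_0\big)^\gamma+C\sqrt\phi\,\|\nabla w(t)\| .
\]
By Proposition~\ref{prop:energy}, the last term has norm at most $C\phi\sqrt\eta$ in $L^2(0,T)$. This completes the proof.
\end{proof}

\section{The deformation of the drops}\label{sec:4}

We keep the notation of Section~\ref{sec:3} and write $A_i=DU(z_i)$. Proposition~\ref{prop:energy} bounds the average relative distance of the drops from balls only by $C\sqrt{\e\eta}$, which is not small compared with the expected deformation. However, the error in Corollary~\ref{cor:lin} is linear in the deficit, so its average is of order $\e\eta$. This allows us to read off the deformation from the balance of forces.

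\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Fix a time at which \eqref{eq:weak}, Lemma~\ref{lem:corr} and Proposition~\ref{prop:energy} hold. For $i\in I$ choose a symmetric traceless matrix $A_i'$ with $|A_i'|=1$ such that
\[
A_i':\big(S(E_i)-\e\kappa A_i\big)=\big|S(E_i)-\e\kappa A_i\big| .
\]
We test \eqref{eq:weak} with
\[
X(x):=\sum_{i\in I}r\,\F\big[\zeta(s/4),A_i'\big]\Big(\frac{x-z_i}r\Big).
\]
This field equals $A_i'(x-z_i)$ in $B_{2r}(z_i)$, and it satisfies $\|\nabla X\|_\infty\le C$ and $\|\nabla X\|^2\le C\phi$.

We use Corollary~\ref{cor:lin} for $i\in I$ and the bound $|\delta V_i(X)|\le C|V_i|$ for $i\notin I$. Since $\D+b\le C\e\eta$, we get
\[
\sigma\sum_{i=1}^N\delta V_i(X)=\frac{8|B_r|}{5\e}\sum_{i\in I}A_i':S(E_i)+O(\phi\eta).
\]
On the other hand, by \eqref{eq:weak} and \eqref{eq:C3},
\[
\sigma\sum_{i=1}^N\delta V_i(X)=a_0(U,X)-a(\tilde U,X)-a(w,X)=8\kappa L(X)+O\big(\phi\sqrt\eta+\sqrt\phi\,\|\nabla w\|\big),
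\]
and $L(X)=\frac15|B_r|\sum_{i\in I}A_i:A_i'$. Comparing the two expressions, we obtain
\[
\frac1N\sum_{i\in I}\big|S(E_i)-\e\kappa A_i\big|\le C\e\Big(\sqrt\eta+\frac{\|\nabla w\|}{\sqrt\phi}\Big).
\]
As $|S(E_i)|\le C$, the indices $i\notin I$ contribute at most $Cb\le C\e\eta$ to the full average. We square, integrate in time and apply Proposition~\ref{prop:energy} once more.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab} \textsc{H. Abels}, \emph{On generalized solutions of two-phase flows for viscous incompressible fluids.} Interfaces Free Bound. \textbf{9} (2007), 31--65.

\bibitem{AGKL} \textsc{H. Ammari, P. Garapon, H. Kang, H. Lee}, \emph{Effective viscosity properties of dilute suspensions of arbitrarily shaped particles.} Asymptot. Anal. \textbf{80} (2012), 189--211.

\bibitem{CD} \textsc{G. Crippa, C. De Lellis}, \emph{Estimates and regularity results for the DiPerna--Lions flow.} J. Reine Angew. Math. \textbf{616} (2008), 15--46.

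\bibitem{DL} \textsc{R. J. DiPerna, P.-L. Lions}, \emph{Ordinary differential equations, transport theory and Sobolev spaces.} Invent. Math. \textbf{98} (1989), 511--547.

\bibitem{DG} \textsc{M. Duerinckx, A. Gloria}, \emph{On Einstein's effective viscosity formula.} Mem. Eur. Math. Soc. \textbf{7}, EMS Press, 2023.

\bibitem{FH} \textsc{J. Fischer, S. Hensel}, \emph{Weak-strong uniqueness for the Navier--Stokes equation for two fluids with surface tension.} Arch. Ration. Mech. Anal. \textbf{236} (2020), 967--1087.

\bibitem{FJ} \textsc{N. Fusco, V. Julin}, \emph{A strong form of the quantitative isoperimetric inequality.} Calc. Var. Partial Differential Equations \textbf{50} (2014), 925--937.

\bibitem{GH} \textsc{D. G\'erard-Varet, R. M. H\"ofer}, \emph{Mild assumptions for the derivation of Einstein's effective viscosity formula.} Comm. Partial Differential Equations \textbf{46} (2021), 611--629.

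\bibitem{HM} \textsc{B. M. Haines, A. L. Mazzucato}, \emph{A proof of Einstein's effective viscosity for a dilute suspension of spheres.} SIAM J. Math. Anal. \textbf{44} (2012), 2120--2145.

\bibitem{HW} \textsc{M. Hillairet, D. Wu}, \emph{Effective viscosity of a polydispersed suspension.} J. Math. Pures Appl. \textbf{138} (2020), 413--447.

\bibitem{HS} \textsc{R. M. H\"ofer, R. Schubert}, \emph{The influence of Einstein's effective viscosity on sedimentation at very small particle volume fraction.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{38} (2021), 1897--1927.

\bibitem{LV} \textsc{R. Lipton, B. Vernescu}, \emph{Homogenisation of two-phase emulsions.} Proc. Roy. Soc. Edinburgh Sect. A \textbf{124} (1994), 1119--1134.

\bibitem{NS} \textsc{B. Niethammer, R. Schubert}, \emph{A local version of Einstein's formula for the effective viscosity of suspensions.} SIAM J. Math. Anal. \textbf{52} (2020), 2561--2591.

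\bibitem{NV} \textsc{G. Nika, B. Vernescu}, \emph{Dilute emulsions with surface tension.} Quart. Appl. Math. \textbf{74} (2016), 89--111.

\bibitem{PS} \textsc{J. Pr\"uss, G. Simonett}, \emph{Moving interfaces and quasilinear parabolic evolution equations.} Monographs in Mathematics 105, Birkh\"auser, 2016.

\bibitem{St} \textsc{H. A. Stone}, \emph{Dynamics of drop deformation and breakup in viscous fluids.} Annu. Rev. Fluid Mech. \textbf{26} (1994), 65--102.

\bibitem{T32} \textsc{G. I. Taylor}, \emph{The viscosity of a fluid containing small drops of another fluid.} Proc. Roy. Soc. London Ser. A \textbf{138} (1932), 41--48.

\bibitem{T34} \textsc{G. I. Taylor}, \emph{The formation of emulsions in definable fields of flow.} Proc. Roy. Soc. London Ser. A \textbf{146} (1934), 501--523.

\end{thebibliography}
\end{document}
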